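# A one-step proof of the entropy bound for bounded convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guntuboyina and Sen proved that the uniformly bounded convex functions on a $d$-dimensional cube have $L_p$ metric entropy of order $\varepsilon^{-d/2}$ for every $1\le p<\infty$. The known proofs in general dimension start from Bronshtein's theorem on the entropy of convex bodies, and then remove a Lipschitz hypothesis by a multiscale decomposition of the domain. We give a short, self-contained proof that uses neither ingredient. We add a logarithmic barrier to the function, take the Legendre transform, and round its values on a single grid.

## 1. Introduction

Let $\mathcal C([a,b]^d,B)$ be the set of convex functions $f:[a,b]^d\to[-B,B]$. Let $M(\mathcal F,\varepsilon;L_p)$ be the least number of closed $L_p$-balls of radius $\varepsilon$ that cover $\mathcal F$. Our proofs apply whether or not the centres are required to lie in $\mathcal F$.

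**Theorem** (Guntuboyina and Sen [11]). *Let $d\ge1$, $1\le p<\infty$, $a<b$ and $B>0$, and put $R=B(b-a)^{d/p}$. There is a constant $c_1$ depending only on $d$ and $p$, and there are constants $c_2,\varepsilon_0>0$ depending only on $d$, such that*

$$\log M(\mathcal C([a,b]^d,B),\varepsilon;L_p)\le c_1\,(R/\varepsilon)^{d/2}\qquad\text{for all }\varepsilon>0,$$

$$\log M(\mathcal C([a,b]^d,B),\varepsilon;L_p)\ge c_2\,(R/\varepsilon)^{d/2}\qquad\text{for }0<\varepsilon\le\varepsilon_0R.$$

### Previous work

Improving on Dudley [6], Bronshtein [3] showed that the convex bodies in a ball of $\mathbb R^{d+1}$ have entropy of order $\varepsilon^{-d/2}$ in the Hausdorff metric. A detailed proof is in [7, §8.4]. He obtained the same order in $L_\infty$ for convex functions that are uniformly bounded and uniformly Lipschitz. For $d=1$, Gao [8] (in $L_2$) and Dryanov [5] (in $L_p$) removed the Lipschitz hypothesis.

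The proof of the upper bound in [11] has three layers:

1. Bronshtein's theorem for convex bodies, which is quoted.
2. A transfer, through epigraphs, to functions with a separate Lipschitz constant in each coordinate.
3. An induction that removes these constants one at a time. Each step cuts the cube into slabs at many scales and assigns a tuned accuracy to each slab.

Gao and Wellner [9] and Doss [4] gave other proofs, which also cover polytopes and bracketing numbers. Gao and Wellner pare off the boundary recursively, while Doss decomposes the domain explicitly. Both apply Bronshtein's theorem on the pieces. Guntuboyina's extension to $L_r$-balls of convex functions [10] uses the theorem above as an input. Every proof I know of for all $d$ and $p$ needs both Bronshtein's theorem and a multiscale decomposition.

### What is new

The contribution is the proof of the upper bound in Section 2. It replaces all three layers by one explicit code and two short lemmas. The first lemma says that there are few codes, and is a one-dimensional count. The second says that the code determines the function, and follows from the inequality $\log u\le u-1$.

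There is no induction or recursion, no allocation of accuracies to subdomains, and no preliminary Lipschitz case. No entropy estimate is quoted. The only fact used from multivariate convexity is that a convex function has a subgradient at each interior point. Bronshtein's upper bound for Lipschitz functions becomes a consequence of the argument, as does the bracketing bound on the cube (Section 4).

The lower bound in Section 3 is a streamlined form of the construction in [11]. I claim no new idea there.

### Normalization

Let $\mathcal F$ be the set of convex functions $f:[0,1]^d\to[0,1]$. The map
$$f\longmapsto \frac{f(a\mathbf 1+(b-a)\,\cdot\,)+B}{2B},\qquad \mathbf 1=(1,\dots,1),$$
is a bijection from $\mathcal C([a,b]^d,B)$ onto $\mathcal F$, and it divides all $L_p$ distances by $2R$. It therefore suffices to prove both bounds for $\mathcal F$, with $\varepsilon^{-d/2}$ in place of $(R/\varepsilon)^{d/2}$.

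## 2. The upper bound

Fix a real number $q\ge1$ and an integer $n\ge1$, and put $K=2^{q+1}$. At the end we take $q=4p$ and $n$ of order $\varepsilon^{-1/2}$.

**The grid.** Let $T=\{t_1,\dots,t_n\}$, where $t_j=(n/j)^q$. Thus $n^q=t_1>\dots>t_n=1$. Convexity of $u\mapsto(1+u)^q$ on $[0,1]$ gives
$$\frac{t_j}{t_{j+1}}-1=\Big(1+\frac1j\Big)^q-1\le\frac{2^q}{j}\le\frac K{j+1}.$$
From this and from $n^n/n!\le e^n$ we get the two properties of the grid that we need:
$$n(t_j-t_{j+1})\le K\,t_{j+1}^{1+1/q}\quad(1\le j<n),\qquad\qquad \prod_{j=1}^n t_j\le e^{qn}.\tag{1}$$

**The code.** For $f\in\mathcal F$ and $y\in[1,\infty)^d$, put
$$\phi_y(z)=\sum_{i=1}^d\,(y_iz_i-2\log z_i),\qquad\quad \hat f(y)=\inf_{z\in(0,1]^d}\big(f(z)+\phi_y(z)\big).$$
The *code* of $f$ is the array of integers
$$\big(\lfloor n^2\hat f(y)\rfloor\big)_{y\in T^d}.$$

Up to signs, $\hat f$ is the Legendre transform of $f-2\sum_i\log z_i$. The barrier serves two purposes. Its slope dominates the slope of every $f\in\mathcal F$ on $(0,\frac12]^d$, so no Lipschitz hypothesis is needed. Its curvature makes the cost of rounding a slope to the grid quadratic in the rounding error.

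**Lemma 1 (there are few codes).** *The functions in $\mathcal F$ have at most $\exp(Cn^d)$ different codes, where $C$ depends only on $d$ and $q$.*

*Proof.* The array consists of $n^{d-1}$ rows, one for each choice of $y_2,\dots,y_d\in T$. It suffices to show that each row has at most $e^{Cn}$ possible values. Fix a row and write
$$h(t)=\hat f(t,y_2,\dots,y_d),\qquad k_j=\lfloor n^2h(t_j)\rfloor .$$

The function $h$ is an infimum of affine functions with slopes in $[0,1]$. Hence it is concave, and its chord slopes
$$m_j=\frac{h(t_j)-h(t_{j+1})}{t_j-t_{j+1}}$$
satisfy $0\le m_1\le\dots\le m_{n-1}\le1$. So $(\lfloor nm_j\rfloor)_{j<n}$ is a nondecreasing sequence in $\{0,\dots,n\}$. There are $\binom{2n-1}{n-1}\le4^n$ such sequences. Fix one.

The integer $k_j-k_{j+1}$ differs by less than $1$ from $n(t_j-t_{j+1})\cdot nm_j$, and $nm_j$ is now confined to an interval of length $1$. By (1), the number of possible values of $k_j-k_{j+1}$ is at most
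$$n(t_j-t_{j+1})+3\le 2K\,t_{j+1}^2 .$$

Finally, $0\le h(1)\le1+dn^q$, where the upper bound comes from $z=\mathbf 1$. So $k_n$ has at most $(d+2)n^{q+2}$ possible values.

The row is determined by $k_n$ and the differences $k_j-k_{j+1}$. By (1), the number of possible rows is at most
$$4^n\cdot(2K)^ne^{2qn}\cdot(d+2)n^{q+2}\le e^{Cn}.\qquad\square$$

**Lemma 2 (the code determines the function).** *If $f,g\in\mathcal F$ have the same code, then for every $x\in(0,\frac12]^d$,*
$$|f(x)-g(x)|\le \frac1{n^2}+\sum_{i=1}^d\delta_i^2,\qquad\text{where }\ \delta_i=\frac{5K}{n}\,x_i^{-1/q}.$$

*Proof.* If $3/x_i>n^q$ for some $i$, then $\delta_i\ge1$ and there is nothing to prove. So assume that $3/x_i\le n^q$ for all $i$.

Let $s$ be a subgradient of $f$ at $x$, and let $e_i$ be the $i$th coordinate vector. The points $x\pm x_ie_i$ lie in $[0,1]^d$, so
$$\pm x_is_i\le f(x\pm x_ie_i)-f(x)\le1 .$$
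Consequently
$$w_i:=\frac2{x_i}-s_i\in\Big[\frac1{x_i},\frac3{x_i}\Big]\subset(1,n^q].$$
Round $w_i$ up to the grid: put $y_i=t_j$, where $t_{j+1}<w_i\le t_j$. Set $\rho_i=x_i(y_i-w_i)/2$. Then $s_i+y_i=2(1+\rho_i)/x_i$, and (1) gives
$$0\le\rho_i\le\frac{x_i}2\cdot\frac Kn\Big(\frac3{x_i}\Big)^{1+1/q}\le\delta_i .$$

We show that $x$ nearly attains the infimum defining $\hat f(y)$. For $z\in(0,1]^d$, write $u_i=z_i/x_i$. Then
$$\begin{aligned}
f(z)+\phi_y(z)-f(x)-\phi_y(x)
&\ge\sum_i\big[(s_i+y_i)(z_i-x_i)-2\log u_i\big]\\
&=2\sum_i\big[(1+\rho_i)(u_i-1)-\log u_i\big]\\
&\ge2\sum_i\big[\log(1+\rho_i)-\rho_i\big]\\
&\ge-\sum_i\rho_i^2 .
\end{aligned}$$
The first line is the subgradient inequality. The third is $v-1\ge\log v$ with $v=(1+\rho_i)u_i$. The last is $\log(1+\rho)\ge\rho-\rho^2/2$ for $\rho\ge0$.

Take the infimum over $z$. Since $y\in T^d$ and the codes agree,
$$f(x)+\phi_y(x)-\sum_i\delta_i^2\ \le\ \hat f(y)\ \le\ \hat g(y)+\frac1{n^2}\ \le\ g(x)+\phi_y(x)+\frac1{n^2}.$$
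This is the required bound on $f(x)-g(x)$. Exchanging $f$ and $g$ completes the proof. $\square$

**Proof of the upper bound.** Take $q=4p$. Then $\int_0^1(t^{-2/q})^p\,dt=2$. By Lemma 2 and the triangle inequality, two functions with the same code are within $(1+50dK^2)n^{-2}$ of each other in $L_p((0,\frac12]^d)$.

The class $\mathcal F$ is invariant under the reflections $x_i\mapsto1-x_i$. Record the codes of all $2^d$ reflections of $f$, one for each corner of the cube. By Lemma 1, this partitions $\mathcal F$ into at most $\exp(2^dCn^d)$ classes. Each class has diameter at most $An^{-2}$ in $L_p([0,1]^d)$, where $A=2^d(1+50dK^2)$.

For $\varepsilon\le1$, take $n=\lceil(A/\varepsilon)^{1/2}\rceil\le2(A/\varepsilon)^{1/2}$ and choose one function from each class. These functions form an $\varepsilon$-net, so
$$\log M(\mathcal F,\varepsilon;L_p)\le4^dC\,(A/\varepsilon)^{d/2}.$$
For $\varepsilon>1$, one ball suffices. $\square$

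## 3. The lower bound

Divide $[0,1]^d$ into $N=n^d$ cubes of side $1/n$. Let $V$ be the set of their centres, and put $r=1/(2n)$. For $S\subset V$, define
$$f_S(x)=\frac1{2d}\Big(|x|^2+\sum_{v\in S}\big(r^2-|x-v|^2\big)_+\Big),$$
where $|\cdot|$ is the Euclidean norm.

The terms of the sum are positive on disjoint balls contained in the cube. Hence $2d\,f_S$ is the maximum of $|x|^2$ and the functions $|x|^2+r^2-|x-v|^2$, $v\in S$, which are affine. So $f_S$ is convex. Also $0\le f_S\le1$, and therefore $f_S\in\mathcal F$.

By scaling, $\frac1{2d}\int(r^2-|x-v|^2)_+\,dx=\gamma n^{-d-2}$, where $\gamma>0$ depends only on $d$. Thus
$$\|f_S-f_{S'}\|_p\ge\|f_S-f_{S'}\|_1=\frac{\gamma}{n^2}\cdot\frac{\#(S\triangle S')}{N}.\tag{2}$$

Given $0<\varepsilon\le\gamma/8$, take $n=\lfloor(\gamma/(8\varepsilon))^{1/2}\rfloor\ge(\gamma/(32\varepsilon))^{1/2}$. If $f_S$ and $f_{S'}$ lie in the same ball of radius $\varepsilon$, then (2) gives $\#(S\triangle S')\le N/4$. So one ball contains at most
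$$\sum_{k\le N/4}\binom Nk\le3^{N/4}\sum_{k=0}^N\binom Nk3^{-k}=2^N\Big(\frac{16}{27}\Big)^{N/4}\le2^Ne^{-N/8}$$
of the $2^N$ functions $f_S$. Hence
$$\log M(\mathcal F,\varepsilon;L_p)\ge\frac N8\ge\frac18\Big(\frac{\gamma}{32\,\varepsilon}\Big)^{d/2}.$$
The constants depend only on $d$. This completes the proof of the theorem. $\square$

## 4. Two by-products

Because Lemma 2 is a pointwise estimate, it also gives two further known results.

**Bracketing numbers** ([4], [9]). Take $q=4p$, and define
$$E(x)=n^{-2}\Big(1+25K^2\sum_{i=1}^d\min(x_i,1-x_i)^{-2/q}\Big)$$
on the open cube, with $E=1$ on the boundary. Each class of the partition in Section 2 lies in the bracket $[g-E,\,g+E]$, where $g$ is any of its members. Since $\|E\|_p\le An^{-2}$, the upper bound of the theorem also holds for bracketing numbers.

**Bronshtein's upper bound for Lipschitz functions** [3]. Let $f\in\mathcal C([a,b]^d,B)$ be $\Gamma$-Lipschitz. The formula
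$$x\longmapsto\min_{z\in[a,b]^d}\big(f(z)+\Gamma|x-z|\big)$$
extends $f$ to a convex function on $\mathbb R^d$. Rescale so that $[a,b]^d$ becomes $[\frac14,\frac12]^d$. On $[0,1]^d$, the extension is then bounded in absolute value by $B'=B+2\sqrt d\,\Gamma(b-a)$.

Normalize its range to $[0,1]$ and apply the two lemmas with $q=1$. On $[\frac14,\frac12]^d$, the bound in Lemma 2 is $O_d(n^{-2})$ uniformly. So the $\Gamma$-Lipschitz members of $\mathcal C([a,b]^d,B)$ have $L_\infty$ entropy $O_d\big((B'/\varepsilon)^{d/2}\big)$.

## 5. Sources of the ideas

Discretizing a combination of position and slope to obtain a quadratic error goes back to Dudley's approximation of convex bodies by polytopes [6]. Balázs, György and Szepesvári [1] used this idea for Lipschitz convex functions. Lemma 2 is a version of it built on the logarithmic barrier familiar from interior-point methods.

Storing the $n^d$ entries of the code separately would cost an extra factor $\log n$. Lemma 1 avoids this by counting increments, in the manner of Kolmogorov and Tikhomirov [12]. The reduction to one corner by reflection also appears in [10]. The count in Section 3 is the usual Gilbert–Varshamov argument.

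Bonito et al. [2] use graded tensor grids to sample bounded convex functions. They also show that the values of $f$ itself on a tensor grid of $n^d$ points leave a worst-case $L_p$ error of order at least $n^{-1-1/p}$. For $p>1$, sampling $f$ directly on such a grid therefore cannot give the accuracy $n^{-2}$ obtained here by sampling $\hat f$.
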